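\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.15in]{geometry}

\newtheorem*{theorem}{Theorem}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{A short proof of the Clelland--Klotz theorem on Beltrami fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Clelland and Klotz showed that the size of the space of Beltrami fields with a
given nonconstant proportionality factor $f$ is governed by the umbilic points
of the level surfaces of $f$. Their proof uses exterior differential systems and
computer algebra. We give a short proof by vector calculus, based on the
gradient and the Laplacian of the relation $u\cdot\nabla f=0$. The proof also
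covers factors that are smooth rather than analytic.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{Beltrami field with factor $f$} is a smooth vector field $u$ satisfying
\begin{equation}\label{B}
\curl u=fu,\qquad \Div u=0 .
\end{equation}
By a \emph{level surface} we mean a connected component of a level set of $f$.
We write $u^\flat$ for the $1$-form dual to $u$.

\begin{theorem}
Let $U\subset\R^3$ be open and connected, and let $f\in C^\infty(U)$ have no
critical points.
\begin{enumerate}
\item[(a)] If some level surface has a non-umbilic point, then the solutions of
\eqref{B} on $U$ form a vector space of dimension at most $3$.
\item[(b)] If all level surfaces are totally umbilic and \eqref{B} has a
solution $u\not\equiv0$, then the level surfaces lie in parallel planes or in
concentric spheres.
\item[(c)] Suppose that the level surfaces lie in parallel planes or in
concentric spheres. Let $\rho$ be the height or the radius, and let $z=z_1+iz_2$
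be a Cartesian coordinate on the plane or a stereographic coordinate on the unit
sphere, with $(z_1,z_2,\rho)$ positively oriented. On any coordinate
neighbourhood $D\times I\subset U$, where $D$ is a disc and $I$ an interval, the
solutions of \eqref{B} are exactly the fields
\[
u^\flat=\re\bigl(e^{i\Phi(\rho)}h(z)\,dz\bigr),\qquad h\text{ holomorphic on }D,
\]
where $\Phi$ is a fixed primitive of $f=f(\rho)$. In particular, the solutions
are locally parametrized by two real-analytic functions of one variable.
\end{enumerate}
\end{theorem}

\subsection*{Previous work}
Enciso and Peralta-Salas \cite{EPS} rewrote \eqref{B} as a constrained evolution
equation across the level surfaces, and proved that a generic $f$ admits no
nonzero solution. For real-analytic $u$ and real-analytic, nowhere vanishing
$f$, the theorem above is the main result of Clelland and Klotz
\cite[Theorem~1.3]{CK}. Their proof \cite[\S\S4 and 6]{CK} uses moving frames,
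absorption of torsion, prolongation and the Cartan--K\"ahler theorem. It has six
cases, and rests on {\sc Maple} computations, most of which the authors describe
as impractical to do by hand. I know of no other proof. Later work treats
factors with symmetry \cite{Abe} and factors with a nondegenerate critical point
\cite{PV}.

\subsection*{What is new}
The contribution is the proof. It uses none of this machinery, and every
calculation is written out.
\begin{itemize}
\item The one compatibility condition that we need is obtained by taking the
Laplacian of the tangency relation. It replaces the torsion computation of
\cite{CK}.
\item Part (a) follows, with no case analysis, from the first nonzero Taylor
term of $u$ at one point.
\item In part (b), planes and spheres are treated together. Schwarz reflection
along one geodesic replaces the large polynomials expanded by machine in
\cite{CK}.
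\item Part (c) is a direct integration, which replaces Cartan--K\"ahler.
\end{itemize}
As a by-product, $f$ need not be analytic and may vanish.

Some ideas are borrowed. Differentiating constraints across the level surfaces
goes back to \cite{EPS}. The outline of (b), namely to find a linear relation
between the components of $u$, differentiate it once and compare leading terms,
is that of \cite[\S6.2]{CK}. The first nonzero Taylor term of $u$ is used at
critical points of $f$ in \cite{PV}. No novelty is claimed for the fields in
(c): the planar ones are \cite[Example~5.1]{CK}, and as I recall such fields on
planes and spheres also occur in B.~C.~Low's work on force-free magnetic fields.

\section{Basic identities}

Write $\partial_X=X\cdot\nabla$. The divergence and the curl of $\curl u=fu$
give the standard identities
\[
u\cdot\nabla f=0,\qquad -\Delta u=f^2u+\nabla f\times u .
\]
Thus \emph{both $u$ and $\Delta u$ are tangent to the level surfaces}. Let $m$
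be any smooth vector field normal to the level surfaces, so that $u\cdot m=0$.
Take the gradient and the Laplacian of this relation. Since
$\sum_j m_j\nabla u_j=\partial_mu+m\times\curl u$ and $m\cdot\Delta u=0$, we get
\begin{align}
\partial_mu+f\,m\times u+\sum_j u_j\nabla m_j&=0,\label{grad}\\
2\sum_j\nabla m_j\cdot\nabla u_j+u\cdot\Delta m&=0.\label{lap}
\end{align}

We also use the following fact.
\begin{quote}
(UC) A solution $u\not\equiv0$ of \eqref{B} on $U$ does not vanish to infinite
order at any point. In particular, $\{u\neq0\}$ is dense in $U$.
\end{quote}
For analytic $u$, which is the setting of \cite{CK}, this is immediate. For
smooth $u$ it follows by applying to $u^\flat$ the theorem of Aronszajn,
Krzywicki and Szarski \cite{AKS}: a smooth form $\alpha$ on a connected
Riemannian manifold that locally satisfies $|d\alpha|+|d^*\alpha|\le C|\alpha|$,
and vanishes to infinite order at a point, is identically zero.

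\section{Proof of (a)}

Put the non-umbilic point at the origin, with the $x_1$- and $x_2$-axes along
the principal directions. Then $\nabla f(0)$ is parallel to the $x_3$-axis, and
the numbers $q_{jl}=\partial_j\partial_lf(0)$ satisfy $q_{12}=0$ and
$q_{11}\ne q_{22}$.

Let $u\not\equiv0$ be a solution. By (UC), its Taylor series at $0$ has a first
nonzero homogeneous term $w$. The lowest-order terms of \eqref{B}, of
$u\cdot\nabla f=0$, and of \eqref{lap} with $m=\nabla f$, give
\[
\curl w=0,\qquad \Div w=0,\qquad w_3=0,\qquad \sum_{j,l}q_{jl}\,\partial_lw_j=0 .
\]
So $w=\nabla H$ for a nonconstant homogeneous polynomial $H(x_1,x_2)$ with
\[
\partial_1^2H+\partial_2^2H=0,\qquad q_{11}\,\partial_1^2H+q_{22}\,\partial_2^2H=0 .
\]
Hence $\partial_1^2H=\partial_2^2H=0$, and $H$ is either linear or a multiple of
$x_1x_2$. Therefore the linear map
\[
u\longmapsto\bigl(u_1(0),\,u_2(0),\,\partial_2u_1(0)\bigr)\in\R^3
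\]
is injective on the space of solutions. \qed

\section{Proof of (b)}

Let $n=\nabla f/|\nabla f|$. Each level surface is a piece of a plane or a
sphere, so $\partial_Xn=\kappa X$ for tangent vectors $X$, where the smooth
function $\kappa$ is constant on each level surface. Consider the points at
which $u\ne0$ and $f\ne0$, and near which $\kappa$ is either identically zero or
nowhere zero. They form a dense open set. Until Step~4 we work in a small
neighbourhood of such a point, in which the level sets of $f$ are connected.

Put $\eps=0$, $m=n$ in the planar case, and $\eps=1$, $m=n/\kappa$ in the
spherical case. Then $\partial_Xm=\eps X$ for tangent $X$. Hence
\[
c=\eps x-m,\qquad b=\tfrac{\eps}{2}|x|^2-c\cdot x,\qquad r=|m|
\]
are constant on level sets, and so are smooth functions of $t=f(x)$. For
spheres, $c$ is the centre and $r$ is the radius. For planes, $c$ is a unit
normal. A prime will denote $\partial/\partial t$ at fixed $x$. Our aim is to
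show that $a:=c'$ vanishes.

The gradient of the identity $b(f)=\frac\eps2|x|^2-c(f)\cdot x$ is
\[
m=L\,\nabla f,\qquad\text{where}\quad L=a\cdot x+b' .
\]
In particular $L\ne0$ and $|\nabla f|^2=r^2/L^2$. Differentiating
$m=\eps x-c(f)$, and then taking the divergence of $m=L\nabla f$, we find
\begin{equation}\label{m}
\begin{gathered}
\nabla m_j=\eps\nabla x_j-a_j\nabla f,\qquad
\Delta m=-(\Delta f)\,a-|\nabla f|^2a',\\
L\,\Delta f=3\eps-2\,a\cdot\nabla f-L'|\nabla f|^2 .
\end{gathered}
\end{equation}

\subsection*{Step 1. Two linear relations}
Let $v=(m/r)\times u$ be the rotation of $u$ through a right angle in the
tangent plane. By \eqref{m}, identity \eqref{grad} reads
\begin{equation}\label{du}
\partial_mu=-\eps u-tr\,v+(a\cdot u)\nabla f .
\end{equation}
The vector $\partial_m(m/r)\times u$ is normal, being a cross product of tangent
vectors. So \eqref{du} gives $\partial_mv=-\eps v+tr\,u+\mu\nabla f$ for some
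function $\mu$. Applying $\partial_m$ to $m\cdot v=0$, and using
$\partial_mm=\eps m-(m\cdot\nabla f)a$, gives $\mu=a\cdot v$. Thus $\zeta=u+iv$
satisfies
\begin{equation}\label{dz}
\partial_m\zeta=(itr-\eps)\,\zeta+(a\cdot\zeta)\nabla f ,
\end{equation}
where the dot product is extended complex-bilinearly.

Now multiply \eqref{lap} by $-L$, and use $\Div u=0$, \eqref{m} and \eqref{du}:
\begin{align*}
0&=2\,a\cdot\partial_mu+(L\,\Delta f)\,a\cdot u+L|\nabla f|^2\,a'\cdot u\\
 &=\eps\,a\cdot u-2tr\,a\cdot v+|\nabla f|^2(La'-L'a)\cdot u .
\end{align*}
By \eqref{dz}, this relation and its derivative along $m$ say that
\begin{equation}\label{AB}
\re(A\cdot\zeta)=0,\qquad \re(B\cdot\zeta)=0,
\end{equation}
where, with $\gamma=\eps+2itr\neq0$,
\[
A=\gamma a+r^2\,\frac{La'-L'a}{L^2},\qquad
B=\partial_mA+(itr-\eps)A+\frac{A\cdot m}{L}\,a .
\]

\subsection*{Step 2. The leading terms of $A$ and $B$}
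We regard $A$ and $B$ as rational functions of $x$ with coefficients depending
on $t$. On such functions the chain rule reads
\[
\partial_m=m\cdot\nabla_x+\frac{r^2}{L}\,\frac{\partial}{\partial t}.
\]
Call a function \emph{small} if it has the form $P/L^k$, where $P$ is a
polynomial in $x$ of degree less than $k$, with scalar or vector coefficients
that are smooth in $t$. Write $\equiv$ for equality modulo small functions.

Each of $m$, $L$, $L'$ has degree at most $1$ in $x$. Hence smallness is
preserved by sums, by multiplication by $m_j/L$ or by functions of $t$, and by
$\partial_m$. Also, $\partial_m$ maps functions of $t$ to small functions. It
follows that $A\equiv\gamma a$ and $\partial_mA\equiv0$. Moreover,
\[
\frac{a\cdot m}{L}=\eps-\frac{\eps b'+a\cdot c}{L}\equiv\eps ,
\]
so $B\equiv(itr-\eps)\gamma a+\eps\gamma a$. In summary,
\begin{equation}\label{lead}
A\equiv\gamma a,\qquad B\equiv itr\,\gamma a .
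\end{equation}

\subsection*{Step 3. Reflection}
Suppose that $a\ne0$ for some value of $t$, and fix that value. Then $a$ has a
nonzero tangential component at some point $p$ of the level set. Indeed, for
planes $|c|=1$ forces $a\perp c$, and a fixed nonzero vector is normal to a
sphere at only two points. Let $T$ be the unit vector in the direction of this
component, and consider the geodesic
\[
x(s)=p+sT\quad(\eps=0),\qquad
x(s)=c+(p-c)\cos\frac sr+rT\sin\frac sr\quad(\eps=1).
\]
Along it, $\nu=(m/r)\times\dot x$ is constant. It is orthogonal to $a$, since
$a$ lies in the span of $T$ and $m(p)$. Put
\[
\xi(s)=\dot x(s)+i\nu,\qquad \ell(s)=L(x(s),t).
\]
Then $a\cdot\xi=\dot\ell$ and $\dot\ell(0)=a\cdot T\ne0$.

The explicit functions $x,\xi,\ell$ are entire in $s$. So $A\cdot\xi$ and
$B\cdot\xi$, evaluated at $(x(s),t)$, are meromorphic on $\C$. (We do not
continue $u$ or $f$.) The function $\ell$ is either affine and nonconstant, or
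of the form $\ell_0+\beta e^{is/r}+\bar\beta e^{-is/r}$ with $\beta\ne0$. In
both cases, as $s\to\pm i\infty$ along the imaginary axis, $\ell\to\infty$ while
$x/\ell$ and $\xi/\dot\ell$ stay bounded. Hence small functions tend to $0$, and
\eqref{lead} gives
\[
\frac{A\cdot\xi}{\dot\ell}\to\gamma,\qquad
\frac{B\cdot\xi}{\dot\ell}\to itr\,\gamma .
\]
Therefore $R=(B\cdot\xi)/(A\cdot\xi)$ is a well-defined meromorphic function,
and
\begin{equation}\label{lim}
R(s)\to itr\quad\text{both as $s\to+i\infty$ and as $s\to-i\infty$.}
\end{equation}

For real $s$ near $0$, write $u=\lambda_1\dot x+\lambda_2\nu$. Then
$\zeta=(\lambda_1-i\lambda_2)\xi$, and the factor is nonzero because $u\ne0$.
Away from the isolated zeros of $A\cdot\xi$ we thus have
$R=(B\cdot\zeta)/(A\cdot\zeta)$. By \eqref{AB} this is a quotient of purely
imaginary numbers, so it is real. Hence $R(\bar s)=\overline{R(s)}$ on $\C$, and
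\eqref{lim} gives $itr=-itr$. This is impossible, since $t\ne0$ and $r>0$. We
conclude that $a=0$.

\subsection*{Step 4. Conclusion}
Since $c$ is locally constant and $n=\pm(\eps x-c)/|\eps x-c|$, we have
$\partial_nn=0$ on a dense subset of $U$, and hence on all of $U$. So near any
point of $U$ the integral curves of $n$ are the normal lines of one piece of a
plane or sphere. That is, locally $n$ is a constant vector or equals
$\pm(x-c)/|x-c|$ for a fixed $c$. Two such formulas that agree on an open set
are identical. As $U$ is connected, a single formula holds throughout, which
proves (b). \qed

\section{Proof of (c)}

Every solution is tangent to the level surfaces. Conversely, a tangent field
with $\curl u=fu$ satisfies $f\Div u=\Div(fu)=0$, and so $\Div u=0$ because
$\{f\ne0\}$ is dense. It therefore suffices to solve $du^\flat=f*u^\flat$ for
$u^\flat=P\,dz_1+Q\,dz_2$.

The Euclidean metric has the form $\sigma^2(dz_1^2+dz_2^2)+d\rho^2$ with
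$\sigma>0$. Hence $*dz_1=dz_2\wedge d\rho$ and $*dz_2=d\rho\wedge dz_1$, and the
equation becomes
\[
P_\rho=fQ,\qquad Q_\rho=-fP,\qquad P_{z_2}=Q_{z_1}.
\]
Put $W=P-iQ$, so that $u^\flat=\re(W\,dz)$. The system then reads
\[
W_\rho=ifW,\qquad \im W_{\bar z}=0 .
\]
The first equation says that $W=e^{i\Phi(\rho)}h$ for a smooth function $h$ on
$D$. The second then says that $\im(e^{i\Phi(\rho)}h_{\bar z})=0$ for all
$\rho\in I$. Since $\Phi$ is continuous and nonconstant, this holds if and only
if $h_{\bar z}=0$.

Finally, a holomorphic germ $h$ at a point is freely and uniquely determined by
the two real-analytic germs $\re h$ and $\im h$ along a line through that point.
These are the two functions of one variable. \qed

\begin{remark}
Clelland and Klotz conjecture that the bound $3$ in (a) can be lowered to $2$
\cite[Conjecture~1.4]{CK}. We do not settle this. Any proof must use more about
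the Euclidean metric, because the bound $2$ fails for general Riemannian
metrics. On $\{(x,y,\rho):\rho>0\}$, declare
\[
\theta^1=dx,\qquad\theta^2=dy+\rho\,dx,\qquad\theta^3=d\rho/\rho
\]
to be a positive orthonormal coframe, and let $f=\rho$. The level surfaces have
second fundamental form $\pm\rho\,\theta^1\theta^2$, so they have no umbilic
points. Using $d\theta^2=d\rho\wedge\theta^1$, one checks that the three
linearly independent forms
\[
\theta^2,\qquad\theta^1-\rho\,\theta^2,\qquad x\,\theta^1-(y+\rho x)\,\theta^2
\]
satisfy $d\alpha=f*\alpha$. The dual fields are tangent to the level surfaces,
so they are also divergence-free.
\end{remark}

\begin{thebibliography}{9}

\bibitem{Abe}
K.~Abe, \emph{Rigidity of Beltrami fields with a non-constant proportionality
factor}, J. Math. Phys. \textbf{63} (2022), 041507; arXiv:2108.03870.

\bibitem{AKS}
N.~Aronszajn, A.~Krzywicki and J.~Szarski, \emph{A unique continuation theorem
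for exterior differential forms on Riemannian manifolds}, Ark. Mat. \textbf{4}
(1962), 417--453.

\bibitem{CK}
J.~N.~Clelland and T.~Klotz, \emph{Beltrami fields with nonconstant
proportionality factor}, Arch. Ration. Mech. Anal. \textbf{236} (2020),
767--800; arXiv:1902.01890. Numbering refers to the arXiv version.

\bibitem{EPS}
A.~Enciso and D.~Peralta-Salas, \emph{Beltrami fields with a nonconstant
proportionality factor are rare}, Arch. Ration. Mech. Anal. \textbf{220} (2016),
243--260; arXiv:1402.6825.

\bibitem{PV}
D.~Peralta-Salas and M.~Vaquero, \emph{Beltrami fields with Morse
proportionality factor}, arXiv:2312.10511.

\end{thebibliography}

\end{document}
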